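\documentclass{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tTh}{\widetilde{\Theta}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The poles of theta operators modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
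\keywords{Shimura variety, theta operator, slope filtration}
\subjclass[2020]{11G18, 14G35, 11F33}

\begin{abstract}
On a Shimura variety of Hodge type with hyperspecial level at an odd prime $p$, we compute the exact order of the pole of the Maass--Shimura connection modulo $p^s$ along the non-$\mu$-ordinary locus, for every weight and every $s$. For unitary groups at an inert prime we deduce how the theta operator of de Shalit and Goren continues beyond the $\mu$-ordinary locus modulo $p^s$. Their holomorphic extension theorem is contained in the case $s=1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p$ be an odd prime, inert in a quadratic imaginary field, and consider a unitary Shimura variety of signature $(n,m)$ attached to that field. De Shalit and Goren \cite{dS-G} constructed on its $\mu$-ordinary locus, modulo every power $p^s$, a connection $\tTh$ and a theta operator $\Theta$, which is a projection of $\tTh$. They proved that for $s=1$ and scalar weights $\Theta$ extends holomorphically to the whole variety, and remarked that this seems to fail for $s>1$. In this article we determine what happens for every $s$. We give a closed formula for the order of the pole of $\tTh$ modulo $p^s$, valid for all weights and on all Shimura varieties of Hodge type (Theorem \ref{thm:main}). We then compute the pole of $\Theta$ in the unitary case (Theorem \ref{thm:unitary}).

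The work on analytic continuation that followed \cite{dS-G} takes place in characteristic $p$. Eischen, Flander, Ghitza, Mantovan and McAndrew \cite{E+} showed that, on PEL varieties of types A and C with an ordinary locus, Maass--Shimura operators become holomorphic after multiplication by a power of the Hasse invariant. Eischen and Mantovan \cite{E-M2} treated the $\mu$-ordinary case, for a restricted class of weights which they call good. Recently Ortiz \cite{Or} constructed mod $p$ theta operators on the flag space of any Shimura variety of Hodge type. His criterion for their values to be divisible by a Hasse invariant is a counterpart, on the flag space, of the case $s=1$ of our first theorem. The $p$-adic theory of \cite{E-M1} and of Graham, van Hoften and Howe \cite{G-H-H} covers all $s$, but its subject is interpolation and not the order of the poles.

\medskip

For elliptic modular forms our question is about the Eisenstein series $E_2$. Modulo $p$ it has simple poles at the supersingular points, which is why $\theta$ raises weights by $p+1$ \cite{Ka1}. Mazur, Stein and Tate \cite{M-S-T} proved that $E_2$ is log convergent, so that its poles modulo $p^s$ grow at most exponentially. Chen and Kiming \cite{C-K} showed, for $p\ge5$ and $s\ge2$, that $\theta$ modulo $p^s$ raises weights by $2+2p^{s-1}(p-1)$, and in general by no less. Their proof exhibits the most singular term of $E_2$, and it is the closest precedent for our results. For general $F$-isocrystals, Kramer-Miller \cite{KM}, following ideas of Dwork and Sperber, bounded the rate of growth of the poles of the slope filtration in terms of the gaps between the slopes. Bounds of this kind do not give the order of the pole for any particular $s$.

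\medskip

We now describe the paper. In \S\ref{sec:background} we recall the geometry of a Shimura variety of Hodge type, with group $G$ and Hodge cocharacter $\mu$, and define the connection $\tTh$ on the automorphic vector bundle $\cE_\rho$ of weight $\rho$. Every prime divisor $D$ in the complement of the $\mu$-ordinary locus has a \emph{type} $\alpha$, which is a simple root with $\langle\alpha,\mu\rangle=1$. Let $\sigma$ denote Frobenius, and for $i\ge0$ put
\[
\eps_i=\langle\sigma^i\alpha,\mu\rangle,\qquad
\lambda_i=\sum_{j=0}^{i-1}\eps_j,\qquad
\nu_i=p^i+\sum_{j=1}^{i}\langle\sigma^j\alpha,\alpha^\vee\rangle\,p^{i-j}.
\]
Let $v_i$ be the least $p$-adic valuation of $\langle\chi,\sigma^i\alpha^\vee\rangle$, as $\chi$ runs over the weights of $\rho$.

In \S\ref{sec:slope} we compute the slope filtration near $D$. We obtain it as a limit of iterates of Frobenius, as in Dwork's treatment of the unit root and in \cite{Ka2}. What makes an exact computation possible is that, in suitable coordinates, the iteration takes place in a product of groups of type $A_1$ or $A_2$, where the difference of two successive iterates has a recognizable leading term. In \S\ref{sec:poles} we deduce our first result.

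\begin{thm*}[Theorem \ref{thm:main}]
The order of the pole along $D$ of the connection $\tTh$ on $\cE_\rho$ modulo $p^s$ is exactly
\[
\max\bigl\{\nu_i+(s-1-\lambda_i-v_i)\,p^i\ :\ i\ge0,\ \eps_i=1,\ \lambda_i+v_i<s\bigr\},
\]
where the maximum of the empty set is $0$.
\end{thm*}

In particular the pole modulo $p$ is at most simple. We also bound the poles of the iterates of $\tTh$ (Corollary \ref{cor:iterates}). For $s=1$ this removes the restriction to good weights from \cite[Theorem I]{E-M2}.

In \S\ref{sec:unitary} we return to the setting of \cite{dS-G}, with $n\ge m\ge1$. The Hodge bundle is a sum $\cP\oplus\cQ$ of bundles of ranks $n$ and $m$, and $\Theta$ takes values in $\cE_\rho\otimes\cP_\mu\otimes\cQ$, where $\cP_\mu$ is a quotient of $\cP$ over the $\mu$-ordinary locus. Modulo $p$ one extends $\cP_\mu$ to the whole variety as $\cQ^{(p)}$. Modulo $p^s$ we use certain local lifts of this extension, which we call admissible (Definition \ref{def:admissible}). Put $N_0=0$, $N_1=1$ and, for $s\ge1$,
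\[
N_{s+1}=\begin{cases}
pN_s+2 & (n=m),\\
p^2N_s-p+2 & (n=m+1),\\
p^2N_s+2 & (n\ge m+2).
\end{cases}
\]

\begin{thm*}[Theorem \ref{thm:unitary}]
Let $\cE_\rho$ be obtained from $\cQ$ by a non-zero representation $\rho$ of $GL_m$, for instance $\cE_\rho=\det(\cQ)^k$. With respect to any admissible extension of $\cP_\mu$, the operator $\Theta$ modulo $p^s$ has a pole of order at most $pN_{s-1}$ along the non-$\mu$-ordinary locus. The order is exactly $pN_{s-1}$, except that it may be one less when $n=m+1$ and all the weights of $\rho$ are divisible by $p$.
\end{thm*}

Thus $\Theta$ has no pole modulo $p$, as proved in \cite{dS-G} for scalar weights, and in general has a pole of order $p$ modulo $p^2$. We also show that the sub-bundle $\cP_0=\ker(\cP\to\cP_\mu)$ does not extend modulo $p^2$ when $n>m$, which settles a point left open in \cite[\S1.1.5]{dS-G}. On the other hand, a weak form of holomorphy survives for all $s$ when $n\ge m+2$ (Corollary \ref{cor:weak}).

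Three problems are not treated here: (i) the prime $2$; (ii) the exact order of the pole of the iterates of $\tTh$, which is related to theta cycles; (iii) the behavior of the poles at the toroidal boundary.

\section{Background}\label{sec:background}

\subsection{The Shimura variety}

\subsubsection{Group theory}

Let $p$ be an odd prime, $\FF=\overline{\FF}_p$, $W=W(\FF)$ and $W_s=W/p^sW$. We write $\sigma$ for Frobenius and $v$ for the $p$-adic valuation. Fix a Shimura datum of Hodge type and a sufficiently small level which is hyperspecial at $p$. Let $\mathcal S$ be the base change to $W$ of the integral canonical model \cite{Ki}, and put $S_s=\mathcal S\otimes W_s$ and $S=S_1$.

The smooth scheme $\mathcal S$ carries an abelian scheme $\mathcal A$, and $\cH=H^1_{dR}(\mathcal A/\mathcal S)$ carries a family of horizontal tensors. They are modeled on tensors on a free $\mathbb Z_p$-module $\Lambda$, whose stabilizer is a reductive group $G$ over $\mathbb Z_p$. Fix a maximal torus and a Borel subgroup $T\subset B$ over $\mathbb Z_p$. Let $U$ be the unipotent radical of $B$, and $B^-$ the opposite Borel subgroup.

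The type of the Hodge filtration is given by a dominant cocharacter $\mu$ of $T_W$, with weights $0$ and $1$ on $\Lambda_W$. Let $P\supset B$ be the stabilizer of the part of weight $1$, let $M$ be the centralizer of $\mu$, and let $P^-$ be the opposite parabolic. Under $\mu$,
\[
\mathrm{Lie}(G_W)=\fg_{-1}\oplus\fm\oplus\fg_1 .
\]
We call a root $\gamma$ \emph{non-compact} if $\langle\gamma,\mu\rangle=1$. Choose bases $X_\gamma$ of the root spaces such that $H_\gamma=[X_\gamma,X_{-\gamma}]$ is the differential of $\gamma^\vee$, and $\sigma X_\beta=X_{\sigma\beta}$ for simple $\beta$. We write $\exp$ for the parametrizations of the root groups and of the unipotent radicals of $P$ and $P^-$. For $y\in P$ put
\[
\varphi(y)=\sigma\bigl(\mu(p)\,y\,\mu(p)^{-1}\bigr).
\]
This is integral, and makes sense over any $W$-algebra with a lift of Frobenius. It is also defined for $y\in G(W)$ whose reduction lies in $P(\FF)$.

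\subsubsection{Automorphic vector bundles}

A \emph{frame} is a local isomorphism $\Lambda\otimes\mathcal O\simeq\cH$ which respects the tensors and carries the part of weight $1$ to the Hodge filtration. Frames form a $P$-torsor. Twisting by it a representation $\rho$ of the quotient $M$ of $P$, on a finite free $W_s$-module, we get a vector bundle $\cE_\rho$ on $S_s$. In a frame, the Gauss--Manin connection is
\[
d+\Gamma,\qquad \Gamma=\Gamma_{-1}+\Gamma_0+\Gamma_1\in(\fg_{-1}\oplus\fm\oplus\fg_1)\otimes\Omega,
\]
where $\Omega=\Omega_{\mathcal S/W}$. The component $\Gamma_{-1}$ is the Kodaira--Spencer isomorphism between the tangent bundle and $\fg_{-1}\otimes\mathcal O$.

\subsubsection{The complete local rings}\label{subsec:local}

Let $\xi\in S(\FF)$. Choose an isomorphism $\Lambda_W\simeq H^1_{\mathrm{cris}}(\mathcal A_\xi/W)$ which respects the tensors and is a frame modulo $p$. Frobenius then takes the form $g_0\circ\sigma\circ\mu(p)$ with $g_0\in G(W)$. Another choice differs by an element $y\in G(W)$ with reduction in $P(\FF)$, and has the effect
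\begin{equation}\label{eq:change}
g_0\mapsto y^{-1}g_0\,\varphi(y).
\end{equation}
We use the following description of the universal deformation, due to Faltings \cite[\S7]{Fa} and Kisin \cite[\S1.5, 2.3.5, 2.3.9]{Ki}. For any choice as above, there is an identification
\[
\widehat{\mathcal O}_{\mathcal S,\xi}=R=W[[t_\gamma:\gamma\text{ non-compact}]]
\]
and a frame over $R$ in which, for the lift $\sigma(t_\gamma)=t_\gamma^p$, the crystalline Frobenius is
\begin{equation}\label{eq:Faltings}
g\circ\sigma\circ\mu(p),\qquad g=\exp\Bigl(\sum_\gamma t_\gamma X_{-\gamma}\Bigr)\,g_0 .
\end{equation}

\subsubsection{The strata of codimension one}\label{subsec:strata}

Let $\overline\mu$ be the average of the $\sigma$-conjugates of $\mu$. The \emph{$\mu$-ordinary locus} $S^{\ord}$ is the open set where the slopes of $\mathcal A$ are the weights of $\overline\mu$ on $\Lambda$. We write $S_s^{\ord}$ for the corresponding open subscheme of $S_s$.

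Modulo $p$, (\ref{eq:change}) is the action of the zip group on $G(\FF)$, and the orbit of $g_0$ is the Ekedahl--Oort type of $\xi$. By \cite{P-W-Z}, the orbits are represented by the elements $w$ of the Weyl group which are shortest in their cosets $W_Mw$, where $W_M$ is the Weyl group of $M$. The codimension of the orbit of $w$ is the length of $w$. (We have multiplied the labels of \cite{P-W-Z} on the left by $w_{0,M}w_0$.) The map from $S$ to the stack of $G$-zips is smooth \cite{Zh}, so the strata of $S$ have the same codimensions. The stratum of $w=1$ is $S^{\ord}$ \cite{Wo}.

Hence the strata of codimension one are labeled by the reflections $s_\alpha$ in the non-compact simple roots $\alpha$. We denote them by $S^\alpha$. The generic point of a prime divisor $D\subset S\smallsetminus S^{\ord}$ lies in a unique $S^\alpha$, and we call $\alpha$ the \emph{type} of $D$.

\subsection{The connection $\tTh$}

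\subsubsection{Definition}

Over the $\mu$-ordinary locus, modulo every $p^s$, the crystal $\cH$ has a slope filtration. This is an increasing filtration by sub-$F$-crystals which are locally direct summands, with isoclinic graded pieces of increasing slopes. \'Etale locally there are frames which identify it with the filtration of $\Lambda$ by the sums $\Lambda_{\le t}$ of the $\overline\mu$-weight spaces of weight at most $t$. See \cite{Mo} for the PEL case, and \cite{S-Z} and \cite{G-H-H} in general. We call such frames \emph{adapted}.

A non-compact root pairs positively with $\overline\mu$, so the stabilizer of the $\Lambda_{\le t}$ lies in $P^-$. Two adapted frames therefore differ by a section of $P\cap P^-=M$.

\begin{defn}
The connection $\tTh:\cE_\rho\to\cE_\rho\otimes\Omega$ over $S_s^{\ord}$ is given by $d+d\rho(\Gamma_0)$ in any frame which differs from an adapted one by a section of $M$.
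\end{defn}

This is the $p$-adic Maass--Shimura operator: the Gauss--Manin connection, followed by the splitting of the Hodge filtration which the slope filtration provides.

\subsubsection{The order of a pole}\label{subsec:order}

Let $D\subset S\smallsetminus S^{\ord}$ be a prime divisor and $I_D$ its ideal in $\mathcal O_{S_s}$. Locally, $I_D$ is generated by $p$ and by any lift of an equation of $D$.

\begin{defn}
Let $f$ be a section of a vector bundle on $S_s$, defined on a dense open set. The \emph{order of the pole} of $f$ along $D$ is the least $N\ge0$ such that $I_D^Nf$ is holomorphic at the generic point of $D$. For a differential operator between vector bundles on $S_s$, defined over $S_s^{\ord}$, it is the largest order of the pole of its value on a section which is holomorphic at that point.
\end{defn}

Since $S_s$ is Cohen--Macaulay, sections of vector bundles extend across closed sets of codimension two. Suppose that the order of an operator is at most $N$ along every $D$, and let $h$ be a local function whose reduction vanishes on $S\smallsetminus S^{\ord}$, such as a lift of a Hasse invariant. Then $h^N$ times the operator is holomorphic wherever $h$ is defined.

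\section{The slope filtration near a stratum of codimension one}\label{sec:slope}

In this section we fix a non-compact simple root $\alpha$ and a point $\xi\in S^\alpha(\FF)$.

\subsection{A normal form for Frobenius}

Let $\dot s$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the homomorphism $SL_2\to G_W$ attached to $\alpha$, and put $u=t_\alpha$.

\begin{lem}\label{lem:normal}
The choice in \S\ref{subsec:local} can be made so that $g_0=\dot sb_0$ with $b_0\in B^-(W)$. Then
\begin{equation}\label{eq:normal}
g=\exp(uX_{-\alpha})\,\dot s\,b,\qquad
b=\prod_{\gamma\ne\alpha}\exp\bigl(t_\gamma\,\mathrm{Ad}(\dot s^{-1})X_{-\gamma}\bigr)\cdot b_0\in B^-(R).
\end{equation}
\end{lem}

\begin{proof}
By \S\ref{subsec:strata} we may assume $g_0\equiv\dot s\bmod p$. Let $P_\alpha^-\supset B^-$ be the parabolic subgroup whose only positive root is $\alpha$. Let $\mathfrak n$ be the sum of the other positive root spaces, a complement to $\mathrm{Lie}(P_\alpha^-)$.

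Suppose that $g_0$ lies in $P_\alpha^-$ modulo $p^j$, with $j\ge1$. Write $g_0\equiv(1+p^jC)q\bmod p^{j+1}$, where $q\in P_\alpha^-(W)$ and $C\in\mathfrak n_\FF$. If $y\in U(W)$ is congruent to $1+p^jY$ with $Y\in\mathfrak n_\FF$, then (\ref{eq:change}) replaces $C$ by $C-Y+\psi(Y)$, where $\psi(Y)$ is the $\mathfrak n$-component of $\mathrm{Ad}(q)\varphi(Y)$. The map $\psi$ is $\sigma$-linear and $\FF$ is algebraically closed, so $1-\psi$ is surjective and we can achieve $C=0$. In the limit we get $g_0\in P_\alpha^-(W)$, still congruent to $\dot s$.

Now $g_0=\exp(paX_{-\alpha})\,\dot s\,b_1$ with $a\in W$ and $b_1\in B^-(W)$. Apply (\ref{eq:change}) with $y=\exp(paX_{-\alpha})$. Since $\varphi(y)=\sigma(\exp(aX_{-\alpha}))\in B^-(W)$, this proves the first assertion. The second follows from (\ref{eq:Faltings}), because $s_\alpha$ permutes the positive roots other than $\alpha$.
\end{proof}

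Let $\cR$ be the $p$-adic completion of $R[1/u]$. The lift $\sigma$ extends to it. To find the slope filtration we shall solve the equation
\begin{equation}\label{eq:fixed}
y^{-1}g\,\varphi(y)\in B^-(\cR),\qquad y\in U(\cR).
\end{equation}

\subsection{The recursion}

\subsubsection{The Frobenius orbit of $\alpha$}

For $i\in\mathbb Z$ put
\[
\beta_i=\sigma^i\alpha,\qquad \eps_i=\langle\beta_i,\mu\rangle\in\{0,1\},\qquad \kappa_i=\langle\beta_i,\alpha^\vee\rangle,
\]
and let $\ell$ be the size of the orbit $\mathfrak o=\{\beta_i\}$. The sequences of the introduction are given by
\[
\lambda_0=0,\quad\lambda_{i}=\lambda_{i-1}+\eps_{i-1},\qquad\nu_0=1,\quad\nu_i=p\nu_{i-1}+\kappa_i .
\]
Thus $\lambda_\ell\ge1$ is the number of non-compact roots in $\mathfrak o$.

The Dynkin diagram spanned by $\mathfrak o$ is a forest, and $\sigma$ is an automorphism of it which is transitive on the vertices. So there are two cases.

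\emph{Type $A_1$.} The roots in $\mathfrak o$ are orthogonal to each other.

\emph{Type $A_2$.} The length $\ell$ is even, and $\beta_i$ is joined by a simple edge to $\beta_i'=\beta_{i+\ell/2}$ and to no other root of $\mathfrak o$. Put $\eps_i'=\eps_{i+\ell/2}$. As $\beta_i+\beta_i'$ is a root, $\eps_i+\eps_i'\le1$.

In both cases $\kappa_i=2$ if $\beta_i=\alpha$, $\kappa_i=-1$ if $\beta_i=\alpha'$, and $\kappa_i=0$ otherwise. We treat the two types together, with the convention that all primed quantities are zero in type $A_1$. Put
\[
\tau_i=p^i\ \text{ if }\lambda_\ell\ge2,\qquad\tau_i=2p^i\ \text{ if }\lambda_\ell=1 .
\]

\begin{lem}\label{lem:growth}
Let $i\ge0$. Then \textup{(i)} $\nu_{i+\ell}>\nu_i+\lambda_\ell\tau_i$, and \textup{(ii)} $\nu_{i+1}\ge2\nu_i$ and $\nu_{i+1}\ge\nu_i+p^i$.
\end{lem}

\begin{proof}
(i) As $\kappa_i$ is periodic, $\nu_{i+\ell}-\nu_i=p^i(\nu_\ell-1)$, and we need $\nu_\ell-1>\max(\lambda_\ell,2)$. In type $A_1$ we have $\nu_\ell-1=p^\ell+1$ and $\lambda_\ell\le\ell$. In type $A_2$ we have $\nu_\ell-1=p^\ell-p^{\ell/2}+1$ and $\lambda_\ell\le\ell/2$.

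(ii) From $\nu_{i+1}\ge p\nu_i-1$ we get $\nu_i\ge(p^i+1)/2$ by induction. Hence $\nu_{i+1}-\nu_i\ge2\nu_i-1\ge\max(\nu_i,p^i)$.
\end{proof}

\subsubsection{Coordinates}\label{subsec:coordinates}

Let $L$ be the standard Levi subgroup with simple roots $\mathfrak o$, and let $U_L=U\cap L$. The group $U_L$ is stable under $\varphi$, and $g$ lies in the parabolic subgroup $LB^-$.

Let $\beta\in\mathfrak o$. The simple factor of $L$ containing $\beta$ is covered by $SL_2$ or $SL_3$. Consider the fundamental representation of this group with a lowest weight vector $e$ such that $X_\beta e\ne0$. It has the basis
\[
e,\quad X_\beta e,\quad X_{\beta'}X_\beta e,
\]
the last vector being absent in type $A_1$. The group $LB^-$ acts on the associated projective space through its quotient $L$. For $y\in U_L$ write
\[
y\cdot[1:0:0]=[1:y_\beta:y_\beta'].
\]
The functions $y_\beta,y_\beta'$ ($\beta\in\mathfrak o$) generate the coordinate ring of $U_L$.

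On the projective space attached to $\beta_i$, the element $b$ of (\ref{eq:normal}) acts by
\[
[1:w:w']\mapsto[1+c_iw+c_i'w':a_iw+a_i''w':a_i'w'].
\]
The coefficients lie in $R$ and depend only on $i$ modulo $\ell$, and $a_i\in W^\times$. Among the negative root groups, only that of $-\beta_i$ acts non-trivially on the span of $e$ and $X_{\beta_i}e$. So (\ref{eq:normal}) shows that
\begin{equation}\label{eq:c}
c_i\in W+W^\times t_\gamma\quad\text{if }\gamma=s_\alpha\beta_i\text{ is non-compact.}
\end{equation}
Note that such a $\gamma$ is different from $\alpha$.

\subsubsection{Iterating Frobenius}

The element $\exp(uX_{-\alpha})\dot s$ is the image of $\left(\begin{smallmatrix}0&1\\-1&u\end{smallmatrix}\right)$, so $g\in\exp(u^{-1}X_\alpha)B^-(\cR)$. Let $y\in U_L(\cR)$ satisfy $\varphi(y)\equiv1\bmod p$. Since $U_LB^-$ is open in $LB^-$, there is a unique $\Psi(y)\in U_L(\cR)$ with
\[
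g\,\varphi(y)\in\Psi(y)B^-(\cR).
\]
We have $\Psi(y)\equiv\exp(u^{-1}X_\alpha)\bmod p$. As $\alpha$ is non-compact, $\varphi(\Psi(y))\equiv1\bmod p$, and $\Psi$ can be iterated. Its fixed points solve (\ref{eq:fixed}).

For $i\ge0$ let $(y_i,y_i')$ be the $\beta_i$-coordinates of $\Psi^{i+1}(1)$. Applying in turn $\varphi$, $b$ and $\exp(uX_{-\alpha})\dot s$, we find that they are computed by
\begin{align}
(w_i,w_i')&=\bigl(p^{\eps_{i-1}}\sigma(y_{i-1}),\ p^{\eps_{i-1}+\eps_{i-1}'}\sigma(y_{i-1}')\bigr),\label{eq:R1}\\
(x_i,x_i')&=\frac{(a_iw_i+a_i''w_i',\ a_i'w_i')}{1+c_iw_i+c_i'w_i'},\label{eq:R2}\\
(y_i,y_i')&=\begin{cases}
(x_i,\ x_i') & (\kappa_i=0),\\
(u-x_i)^{-1}\,(1,\ x_i') & (\kappa_i=2),\\
(ux_i-x_i',\ x_i) & (\kappa_i=-1).
\end{cases}\label{eq:R3}
\end{align}
Here all six quantities are defined to be $0$ for $i<0$. The formulae then hold for every $i>-\ell$, and $(y_0,y_0')=(1/u,0)$.

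The $\beta_i$-coordinates of $\Psi(y)$ depend only on the $\beta_{i-1}$-coordinates of $y$, and $\Psi(1)$ differs from $1$ only in its $\alpha$-coordinates. By induction, $\Psi^{i+1}(1)$ differs from $\Psi^i(1)$ only in its $\beta_i$-coordinates. The differences are $\Delta y_i=y_i-y_{i-\ell}$ and $\Delta y_i'=y_i'-y_{i-\ell}'$. We use $\Delta$ in the same way for the other sequences.

\subsection{The successive differences}

\subsubsection{Orders and leading terms}

Let $R^\circ=W[[t_\gamma:\gamma\ne\alpha]]$, and let $\overline R=R^\circ/pR^\circ=R/(p,u)$, a domain. Every $f\in\cR$ has a unique expansion $f=\sum_{j\in\mathbb Z}r_ju^{-j}$, with $r_j\in R^\circ$ and $v(r_j)\to\infty$ as $j\to\infty$. Let $\ord_s(f)$ be the least $N\ge0$ such that $(p,u)^Nf\subset R+p^s\cR$. Testing on the monomials in $p$ and $u$, we get
\begin{equation}\label{eq:ord}
\ord_s(f)=\max\{j+s-1-v(r_j)\ :\ j\ge1,\ v(r_j)<s\}.
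\end{equation}
In particular $\ord_s(pf)=\ord_{s-1}(f)$.

Let $R_i\subset\cR$ be the closed subring defined by the conditions $j\le\tau_iv(r_j)$. It is topologically generated over $R$ by $\varpi_i=pu^{-\tau_i}$, and $1+\varpi_iR_i\subset R_i^\times$. The \emph{leading term}
\[
\ini:R_i\to\overline R[[\varpi]],\qquad\sum_jr_ju^{-j}\mapsto\sum_{j\ge0}\bigl(p^{-j}r_{j\tau_i}\bmod p\bigr)\,\varpi^j,
\]
is a ring homomorphism which kills $u$ and $p$, and sends $\varpi_i$ to $\varpi$. It depends on $i$, which will be clear from the context. We have $R_i\subset R_{i+1}$ and $\sigma(R_i)\subset R_{i+1}$. For $F\in R_i$, the leading term of $\sigma F\in R_{i+1}$ is obtained from that of $F$ by raising the coefficients to the power $p$.

Let $F\in R_i$, $\nu\ge1$, $\lambda\ge0$ and $r=s-1-\lambda\ge0$. Then (\ref{eq:ord}) gives
\begin{equation}\label{eq:term}
\ord_s(p^\lambda u^{-\nu}F)\le\nu+r\tau_i,
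\end{equation}
with equality if the coefficient of $\varpi^r$ in $\ini(F)$ is not zero.

\subsubsection{The key computation}

Put $\omega_i=p^{\lambda_i}u^{-\nu_i}$ for $i\ge0$, and
\[
\eta_i=p^{\eps_{i-1}}\sigma(\omega_{i-1})=u^{\kappa_i}\omega_i\qquad(i\ge1).
\]

\begin{prop}\label{prop:key}
\textup{(i)} For $i\ge1$ we have $\Delta x_i=\eta_i\widetilde F_i$ with $\widetilde F_i\in R_i$, and $\Delta x_i'\in u^2\eta_iR_i$.

\textup{(ii)} For $i\ge0$ we have $\Delta y_i=\omega_iF_i$ with $F_i\in R_i$. The difference $\Delta y_i'$ lies in $u^2\omega_iR_i$ if $\kappa_i\ne-1$, and in $u^{-1}\omega_iR_i$ if $\kappa_i=-1$.

\textup{(iii)} $F_i$ and $\widetilde F_i$ have the same leading term, of the form $(A_i+C_i\varpi)^{-1}$ with $A_i\in\FF^\times$ and $C_i\in\overline R$.

\textup{(iv)} If $\lambda_\ell\ge2$, $i\ge1$ and $\eps_i=1$, then $C_i\ne0$.
\end{prop}

\begin{proof}
Put $i_*=0$ if $\lambda_\ell=1$. Otherwise let $i_*$ be the least $i\ge1$ with $(\eps_i,\kappa_i)\ne(0,0)$. In both cases $i_*<\ell$. We claim that
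\begin{equation}\label{eq:eta}
\eta_i=\varpi_i\quad(1\le i\le i_*),\qquad\eta_i\in u^2\varpi_iR_i\quad(i>i_*).
\end{equation}
The first assertion is clear. For the second, write $\eta_i=\varpi_i^{\lambda_i}u^{d_i}$. Then $d_1=\tau_1-p$ and $d_{i+1}=p(d_i+\eps_i\tau_i-\kappa_i)$. For $i\ge1$ the integer $\eps_i\tau_i-\kappa_i$ is non-negative, and it vanishes only if $\eps_i=\kappa_i=0$. So $d_i\ge p$ for $i>i_*$, as required.

We prove (i)--(iii) by induction on $i$, together with the assertion
\begin{equation}\label{eq:dw}
\Delta w_i=\eta_i\,\sigma(F_{i-1}),\qquad\Delta w_i'\in u^2\eta_iR_i\qquad(i\ge1).
\end{equation}
For $i=0$ take $F_0=1$. Let $i\ge1$.

\emph{Step 1.} Assertion (\ref{eq:dw}) follows from (\ref{eq:R1}) and from (ii) for $i-1$. Only the case $\kappa_{i-1}=-1$ needs comment. There $\eps'_{i-1}=1$ and $i\ge2$, so $\Delta w_i'\in pu^{-p}\eta_iR_i$, and $pu^{-p}=u^{\tau_i-p}\varpi_i\in u^2R_i$.

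Summing the earlier differences and using (\ref{eq:eta}), we also get
\begin{equation}\label{eq:old}
w_{i-\ell},\ w_{i-\ell}',\ x_{i-\ell},\ x_{i-\ell}'\ \in\sum_{1\le j<i}\varpi_jR_j\ \subset\ u^2\varpi_iR_i .
\end{equation}

\emph{Step 2.} Subtracting the formulae (\ref{eq:R2}) for $i$ and $i-\ell$ gives
\[
(\Delta x_i,\Delta x_i')=\frac{(a_i\Delta w_i+a_i''\Delta w_i',\ a_i'\Delta w_i')-(c_i\Delta w_i+c_i'\Delta w_i')\,(x_{i-\ell},x_{i-\ell}')}{1+c_iw_i+c_i'w_i'} .
\]
By (\ref{eq:dw}) and (\ref{eq:old}), the numerator is congruent to $(a_i\eta_i\sigma(F_{i-1}),0)$ modulo $u^2\eta_iR_i$. The denominator lies in $1+\varpi_iR_i$, and is congruent to $1+c_i\eta_i\sigma(F_{i-1})$ modulo $uR_i$. This proves (i), and shows that
\[
\ini(\widetilde F_i)^{-1}=\overline a_i^{-1}\bigl(\ini(\sigma F_{i-1})^{-1}+\overline c_i\,\ini(\eta_i)\bigr),
\]
where bars denote images in $\overline R$. By (\ref{eq:eta}), $\ini(\widetilde F_i)$ has the form stated in (iii), with $A_i=\overline a_i^{-1}A_{i-1}^p$ and
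\begin{equation}\label{eq:C}
C_i=\overline a_i^{-1}(C_{i-1}^p+\overline c_i)\quad(i\le i_*),\qquad C_i=\overline a_i^{-1}C_{i-1}^p\quad(i>i_*).
\end{equation}

\emph{Step 3.} We deduce (ii) and the equality $\ini(F_i)=\ini(\widetilde F_i)$ from (\ref{eq:R3}). If $\kappa_i=0$ there is nothing to prove. If $\kappa_i=-1$, then $\omega_i=u\eta_i$, and
\[
\Delta y_i=u\Delta x_i-\Delta x_i'\in\omega_i(\widetilde F_i+uR_i),\qquad\Delta y_i'=\Delta x_i\in u^{-1}\omega_iR_i .
\]
If $\kappa_i=2$, then $\omega_i=u^{-2}\eta_i$ and $i\ge\ell>i_*$. By (\ref{eq:eta}) and (\ref{eq:old}), both $u-x_i$ and $u-x_{i-\ell}$ lie in $u(1+u\varpi_iR_i)$. Hence
\begin{align*}
\Delta y_i&=\frac{\Delta x_i}{(u-x_i)(u-x_{i-\ell})}\in\omega_i(\widetilde F_i+uR_i),\\
\Delta y_i'&=\frac{\Delta x_i'}{u-x_i}+x_{i-\ell}'\,\Delta y_i\in u^2\omega_iR_i .
\end{align*}
This completes the induction.

It remains to prove (iv), so let $\lambda_\ell\ge2$. As $0<i_*<\ell$, the pair $(\eps_{i_*},\kappa_{i_*})$ is $(1,0)$ or $(0,-1)$. Hence $\langle s_\alpha\beta_{i_*},\mu\rangle=\eps_{i_*}-\kappa_{i_*}=1$. By (\ref{eq:c}), $\overline c_{i_*}$ is not a $p$-th power in $\overline R$. So (\ref{eq:C}) gives $C_{i_*}\ne0$, and then $C_i\ne0$ for all $i\ge i_*$. This range contains every $i\ge1$ with $\eps_i=1$.
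\end{proof}

\subsection{The limit}

Since $\lambda_i\to\infty$, Proposition \ref{prop:key} shows that $\Psi^i(1)$ converges $p$-adically to a solution $y\in U_L(\cR)$ of (\ref{eq:fixed}). From now on $y$ denotes this solution. For $\beta\in\mathfrak o$ we have
\[
y_\beta=\sum_{i\ge0,\ \beta_i=\beta}\Delta y_i,
\]
and similarly for $y_\beta'$. Define $x_\beta$ and $x_\beta'$ by the same sums. They lie in $p\cR$, and they are related to $y_\beta,y_\beta'$ by (\ref{eq:R3}).

\begin{prop}\label{prop:orders}
\textup{(i)} If $\beta\in\mathfrak o$ is non-compact, then
\[
\ord_s(y_\beta')\le\ord_s(y_\beta)=\max\{\nu_i+(s-1-\lambda_i)p^i\ :\ i\ge0,\ \beta_i=\beta,\ \lambda_i<s\}.
\]

\textup{(ii)} Suppose that $\lambda_\ell=1$. Let $i\ge1$, $\beta=\beta_i$ and $s=\lambda_i+1$. Then $\ord_s(y_\beta)=\nu_i$ and $\ord_s(x_\beta')\le\ord_s(x_\beta)=p\nu_{i-1}$.
\end{prop}

\begin{proof}
(i) Only the indices $j$ with $\beta_j=\beta$ and $\lambda_j<s$ contribute modulo $p^s$. We may assume that there are such indices. Let $i$ be the largest one, and put $r=s-1-\lambda_i$. Then $0\le r<\lambda_\ell$, so $r\tau_i=rp^i$.

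By (\ref{eq:term}), $\Delta y_j$ and $\Delta y_j'$ have order at most $\nu_j+(s-1-\lambda_j)\tau_j$. By Lemma \ref{lem:growth}(i), these bounds increase strictly along the contributing indices. So the maximum in the statement is $\nu_i+rp^i$, and it suffices to show that $\Delta y_i$ has exactly this order. If $i=0$, this says that $\ord_s(1/u)=s$. If $i\ge1$, the coefficient of $\varpi^r$ in $\ini(F_i)$ is $(-C_i)^rA_i^{-r-1}$. It is non-zero: either $r=0$, or $\lambda_\ell\ge2$ and Proposition \ref{prop:key}(iv) applies.

(ii) The same argument applies with $r=0$. For $x_\beta$ and $x_\beta'$ one replaces $\nu_j$ by $\nu_j-\kappa_j=p\nu_{j-1}$, noting that $\kappa_j$ is the same for all contributing indices.
\end{proof}

\begin{prop}\label{prop:adapted}
The pre-image of $S^{\ord}$ in $\mathrm{Spec}(R/pR)$ is the locus $u\ne0$. If $D$ is the closure of the component of $S^\alpha$ through $\xi$, then $I_D$ generates the ideal $(p,u)$. The frame of \S\ref{subsec:local}, multiplied by $y$, is an adapted frame over $\cR$.
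\end{prop}

\begin{proof}
In the new frame Frobenius is $b'\circ\sigma\circ\mu(p)$ with $b'\in B^-(\cR)$, so it preserves each $\Lambda_{\le t}\otimes\cR$. The group $B^-$ acts on the graded pieces through the centralizer of $\overline\mu$. All the $\sigma^j\mu$ are dominant, hence central in this centralizer. Therefore, if $\sigma^d\mu=\mu$, the $d$-th power of Frobenius on the piece of weight $t$ is $p^{dt}$ times a semilinear map with invertible matrix. So this piece is isoclinic of slope $t$.

It follows that all the points with $u\ne0$ are $\mu$-ordinary. The pre-image of $D$ is a non-zero divisor, reduced because $S$ is excellent, and it is contained in $u=0$. This proves the first two assertions.

Finally, $\cR$ embeds $\sigma$-equivariantly in the Witt vectors of an algebraic closure of the fraction field of $\cR/p\cR$. There the slope filtration is unique, by the Dieudonn\'e--Manin theorem. Two direct summands which agree after an injective base change are equal. So our filtration is the slope filtration.
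\end{proof}

By faithful flatness of $\mathcal O_{\mathcal S,\xi}\to R$, the order of the pole along $D$ of a section defined near $\xi$ over $S_s^{\ord}$ is therefore the largest value of $\ord_s$ on its coordinates, in any basis over $R$.

\section{The poles of $\tTh$}\label{sec:poles}

\subsection{A local formula}

Keep the notation of \S\ref{sec:slope}. Write $y\in\exp(Z)M(\cR)$, with $Z\in\fg_1\otimes\cR$. Each simple factor of $L$ contains at most one non-compact simple root $\beta$, and in that case $U_L\cap M$ fixes the vector $e$ attached to $\beta$. Hence
\begin{equation}\label{eq:Z}
Z=\sum_{\beta\in\mathfrak o\text{ non-compact}}\bigl(y_\beta X_\beta+y_\beta'\,[X_{\beta'},X_\beta]\bigr).
\end{equation}
Let $d+\Gamma$ be the Gauss--Manin connection in the frame of \S\ref{subsec:local}; its coefficients lie in $R$. After multiplying the frame by $\exp(Z)$, the matrix becomes $\mathrm{Ad}(\exp(-Z))\Gamma+dZ$, with $\fm$-component $\Gamma_0-[Z,\Gamma_{-1}]$. The two frames give the same trivialization of $\cE_\rho$. By Proposition \ref{prop:adapted}, in this trivialization
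\begin{equation}\label{eq:local}
\tTh=d+d\rho(\Gamma_0)-d\rho([Z,\Gamma_{-1}]).
\end{equation}

For a simple root $\beta$, let $v_\beta(\rho)\in[0,\infty]$ be the minimum of $v(\langle\chi,\beta^\vee\rangle)$ over the weights $\chi$ of $\rho$.

\begin{lem}\label{lem:divisible}
Let $\beta\in\mathfrak o$ be non-compact, and let $Y\in\fg_{-1}$. Then $d\rho([X_\beta,Y])$ and $d\rho([[X_{\beta'},X_\beta],Y])$ are divisible by $p^{v_\beta(\rho)}$.
\end{lem}

\begin{proof}
The elements of $\fm$ whose image under $d\rho$ is divisible by $p^{v_\beta(\rho)}$ form an ideal $J$, which contains $H_\beta=[X_\beta,X_{-\beta}]$. Let $\gamma\ne\beta$ be non-compact. The bracket $[X_\beta,X_{-\gamma}]$ vanishes unless $\delta=\beta-\gamma$ is a root, and then it is a multiple of $X_\delta$. Now $\gamma+\beta$ is not a root, since it pairs to $2$ with $\mu$. Nor is $\gamma-2\beta$, since it has coefficients of both signs. So $\langle\gamma,\beta^\vee\rangle=1$, whence $\langle\delta,\beta^\vee\rangle=1$ and $X_\delta=[H_\beta,X_\delta]\in J$. This proves the first assertion. The second follows by the Jacobi identity, as $X_{\beta'}\in\fm$.
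\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $s\ge1$, let $\rho$ be a representation of $M$ over $W_s$, and let $D\subset S\smallsetminus S^{\ord}$ be a prime divisor of type $\alpha$. Put $v_i=v_{\sigma^i\alpha}(\rho)$. Then the order of the pole of $\tTh:\cE_\rho\to\cE_\rho\otimes\Omega$ along $D$ is
\[
\max\bigl\{\nu_i+(s-1-\lambda_i-v_i)\,p^i\ :\ i\ge0,\ \eps_i=1,\ \lambda_i+v_i<s\bigr\},
\]
the maximum of the empty set being $0$. If $\rho$ has rank one, this is also the order of the pole of $\tTh(f)$, for every holomorphic $f$ which does not vanish identically on $D$.
\end{thm}

\begin{proof}
Choose $\xi\in D\cap S^\alpha$. The order of the pole of a connection is the largest order of an entry of its matrix. By Proposition \ref{prop:orders}(i), the number in the statement is
\[
\max_\beta\ \ord_s\bigl(p^{v_\beta(\rho)}y_\beta\bigr),
\]
where $\beta$ runs over the non-compact roots in $\mathfrak o$.

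By (\ref{eq:Z}), (\ref{eq:local}) and Lemma \ref{lem:divisible}, the entries of the matrix of $\tTh$ are $R$-linear combinations of $1$, the $p^{v_\beta(\rho)}y_\beta$ and the $p^{v_\beta(\rho)}y_\beta'$. As $y_\beta'$ never has a larger order than $y_\beta$, this gives the upper bound.

For the lower bound, fix $\beta$ and choose a weight $\chi$ with $v(\langle\chi,\beta^\vee\rangle)=v_\beta(\rho)$. By the Kodaira--Spencer isomorphism there is a derivation $\partial$ of $R$ with $\Gamma_{-1}(\partial)=X_{-\beta}$. We have
\[
[Z,X_{-\beta}]=y_\beta H_\beta+y_\beta'X_{\beta'} .
\]
In a basis of weight vectors, $d\rho(X_{\beta'})$ has no diagonal entries. So the matrix of $\tTh$ in the direction $\partial$ has a diagonal entry congruent to $-\langle\chi,\beta^\vee\rangle y_\beta$ modulo $R$. Its order is $\ord_s(p^{v_\beta(\rho)}y_\beta)$.

If $\rho$ has rank one, then $f$ is a basis of $\cE_\rho$ at the generic point of $D$, and the last assertion follows.
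\end{proof}

Let $0=i_1<i_2<\cdots$ be the indices with $\eps_i=1$, so that $\lambda_{i_s}=s-1$. Put
\begin{equation}\label{eq:N}
N_s=N_s(\alpha)=\nu_{i_s}\quad(s\ge1),\qquad N_s=0\quad(s\le0).
\end{equation}

\begin{cor}\label{cor:parallel}
The order of the pole of $\tTh$ along $D$ is at most $N_s$. If $v_\beta(\rho)$ has the same value $v$ for all non-compact $\beta\in\mathfrak o$, the order is exactly $N_{s-v}$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:growth}(ii), $\nu_{i_t}+r\,p^{i_t}\le\nu_{i_{t+r}}$ for all $r\ge0$. So when the $v_i$ with $\eps_i=1$ are equal, the maximum in the theorem is attained at the last index. The maximum can only increase if the $v_i$ are replaced by $0$.
\end{proof}

\begin{example*}
(i) If $\sigma\alpha=\alpha$, as for Siegel modular varieties, then
\[
N_s=\frac{p^s+p^{s-1}-2}{p-1}.
\]
For $s\ge2$ this lies strictly between $p^{s-1}$ and $2p^{s-1}$, in agreement with the exponent $2p^{s-1}$ of the Hasse invariant found in \cite{C-K} for modular curves.

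(ii) On a Hilbert modular surface with $p$ inert we have $\ell=\lambda_\ell=2$. Suppose that the weight is $0$ at $\alpha$ and prime to $p$ at $\sigma\alpha$. Along a divisor of type $\alpha$, the orders for $s=1,\dots,5$ are $0$, $p$, $2p$, $p^3+2p$ and $2p^3+2p$.
\end{example*}

\subsection{Higher order operators}

By the Kodaira--Spencer isomorphism $\Omega$ is an automorphic vector bundle, so $\tTh$ can be iterated. The poles of the iterates are much smaller than the obvious bound $rN_s$.

\begin{cor}\label{cor:iterates}
For every $\rho$ and $r\ge1$, the operator $\tTh^r:\cE_\rho\to\cE_\rho\otimes\Omega^{\otimes r}$ has a pole of order at most $N_s+r-1$ along $D$. In particular, if $s=1$ and $h$ is a $\mu$-ordinary Hasse invariant, then $h^r\tTh^r$ is holomorphic on $S$.
\end{cor}

\begin{proof}
Let $\mathcal F_r$ be the closure of $\sum_{j\ge0}p^ju^{-(N_{j+1}+r-1)}R$ in $\cR$. By Corollary \ref{cor:parallel}, applied modulo each $p^{j+1}$, the matrix of $\tTh$ in any weight has entries in $\mathcal F_1$. Differentiation maps $\mathcal F_r$ to $\mathcal F_{r+1}$. Since $N_1=1$ and $N_{j+1}\ge2N_j$, we have $N_{i+1}+N_{j+1}\le N_{i+j+1}+1$, and so $\mathcal F_1\mathcal F_r\subset\mathcal F_{r+1}$.

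Given $f$, choose $\xi\in D\cap S^\alpha$ where $f$ is holomorphic. By induction, $\tTh^r(f)$ has coordinates in $\mathcal F_r$. By (\ref{eq:ord}), these have order at most $N_s+r-1$. The last assertion follows from \S\ref{subsec:order}.
\end{proof}

\section{Analytic continuation of $\Theta$ modulo $p^s$}\label{sec:unitary}

\subsection{Unitary Shimura varieties at an inert prime}

\subsubsection{The operators}

Let $\mathcal S$ now be the base change to $W$ of the moduli space of \cite[\S1.1]{dS-G}. It classifies principally polarized abelian schemes with level structure and with an action of signature $(n,m)$, $n\ge m\ge1$, of the integers of a quadratic imaginary field in which $p$ is inert. The two embeddings $\Sigma,\overline\Sigma$ of the field give a decomposition $\cH=\cH(\Sigma)\oplus\cH(\overline\Sigma)$. The Hodge filtrations $\cP\subset\cH(\Sigma)$ and $\cQ\subset\cH(\overline\Sigma)$ have ranks $n$ and $m$. The polarization makes $\cQ$ dual to $\cH(\Sigma)/\cP$, and the Kodaira--Spencer isomorphism reads $\Omega\simeq\cP\otimes\cQ$.

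We have $G_W=GL_{n+m}\times\mathbb G_m$, where the first factor acts on $\Lambda_W(\Sigma)$. Choose a basis $e_1,\dots,e_{n+m}$ of this module in which the simple root vectors are the elementary matrices $X_{\alpha_j}=E_{j,j+1}$. In a frame, $\cP$ is spanned by $e_1,\dots,e_n$. The only non-compact simple root is $\alpha=\alpha_n$, and $S^\alpha$ is the almost ordinary stratum of \cite{dS-G}. Frobenius reverses the Dynkin diagram, so $\beta=\sigma\alpha$ is $\alpha_m$. Thus $\lambda_\ell=1$, and there are three cases:
\begin{center}
\begin{tabular}{c|c|c|c}
 & $\ell$ & type & $N_{s+1}$ ($s\ge1$)\\ \hline
$n=m$ & $1$ & $A_1$ & $pN_s+2$\\
$n=m+1$ & $2$ & $A_2$ & $p^2N_s-p+2$\\
$n\ge m+2$ & $2$ & $A_1$ & $p^2N_s+2$
\end{tabular}
\end{center}

In this section $\rho$ is a non-zero representation of $GL_m$ over $W_s$, and $\cE_\rho$ is its twist by $\cQ$. These are the bundles of classical type of \cite{dS-G}. The number $v(\rho)=v_\alpha(\rho)$ is the least valuation of a coordinate of a weight of $\rho$. For $\cE_\rho=\det(\cQ)^k$ it is $v(k)$.

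Over $S_s^{\ord}$, the quotient of $\cH$ by its part of slope $<1$ is the Dieudonn\'e crystal of the multiplicative part of $\mathcal A[p^\infty]$. Its $\overline\Sigma$-part is $\cQ$, with the connection $\tTh$. The basis of $\cQ$ obtained by identifying the multiplicative part with a product of copies of $\mu_{p^\infty}$ is horizontal. So on $\cQ$, and hence on $\cE_\rho$, our $\tTh$ is the connection defined in \cite[\S2.2]{dS-G} by means of the Igusa tower.

The $\Sigma$-part of the same quotient is the bundle $\cP_\mu$ of \cite{dS-G}. Thus, if $\cK\subset\cH(\Sigma)$ is the part of slope $<1$ and $\cP_0=\cP\cap\cK$, then
\[
\cP_\mu=\cP/\cP_0=\cH(\Sigma)/\cK .
\]
Let $\pr:\cH(\Sigma)\to\cP_\mu$ be the projection. The theta operator is
\[
\Theta=(1\otimes\pr\otimes1)\circ\tTh:\ \cE_\rho\to\cE_\rho\otimes\cP_\mu\otimes\cQ .
\]

\subsubsection{Extensions of $\cP_\mu$}

Modulo $p$, the bundle $\cK$ is the kernel of the Verschiebung $V:\cH(\Sigma)\to\cQ^{(p)}$, which is defined and surjective on all of $S$.

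\begin{defn}\label{def:admissible}
An \emph{admissible extension} of $\cP_\mu$ to an open subset of $S_s$ is a sub-bundle $\cH'\subset\cH(\Sigma)$ on that subset, whose reduction modulo $p$ is a complement to $\ker(V)$. Over the $\mu$-ordinary locus we identify $\cH'$ with $\cP_\mu$ by means of $\pr$.
\end{defn}

Admissible extensions exist on every affine open subset. For $s=1$, the map $V$ identifies all of them with $\cQ^{(p)}$, which is the extension used in \cite[\S4]{dS-G}.

\subsubsection{The local picture}

Let $\xi\in S^\alpha(\FF)$, and put $x=x_\beta$ and $x'=x_\beta'$. By Proposition \ref{prop:adapted}, $\cK$ is spanned over $\cR$ by the vectors $ye_j$ with $j>m$. Using (\ref{eq:R3}) we get the following bases of $\cK$:
\begin{equation}\label{eq:K}
\begin{array}{ll}
e_m+(u-x)e_{m+1},\ \ e_j\ (j\ge m+2) & (n=m),\\[2pt]
e_{m+1}+(ux-x')e_m,\ \ e_{m+2}-xe_m,\ \ e_j\ (j\ge m+3) & (n=m+1),\\[2pt]
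e_{m+1}+xe_m,\ \ e_j\ (j\ge m+2) & (n\ge m+2).
\end{array}
\end{equation}
For the middle line, note that the basis attached to $\beta$ in \S\ref{subsec:coordinates} is $e_{m+1}\wedge e_{m+2}$, $e_m\wedge e_{m+2}$, $e_m\wedge e_{m+1}$. So $[1:y_\beta:y_\beta']=[1:ux-x':x]$ are the Pl\"ucker coordinates of the plane spanned by $ye_{m+1}$ and $ye_{m+2}$.

By (\ref{eq:Z}), $Z$ kills every $e_j$ except $e_{n+1}$. Put $z=Ze_{n+1}\in\cP\otimes\cR$. For $Y\in\fg_{-1}$, the bracket $[Z,Y]$ acts on $\cH(\Sigma)/\cP$ as $-YZ$. Let $e_j^*$ ($j>n$) be the basis of $\cQ$ dual to the $e_j$, and let endomorphisms of $\cH(\Sigma)/\cP$ act on $\cQ$ contragrediently. Then (\ref{eq:local}) becomes
\begin{equation}\label{eq:unitary}
\tTh(f)=df+d\rho(\Gamma_0)f+\sum_{j>n}d\rho(E_{j,n+1})f\otimes z\otimes e_j^* .
\end{equation}
Since $e_{n+1}+z=ye_{n+1}$ lies in $\cK$, we have
\begin{equation}\label{eq:cancel}
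\pr(z)=-\pr(e_{n+1}).
\end{equation}
This identity is the reason why $\Theta$ is less singular than $\tTh$.

\subsection{The main theorem for $\Theta$}

\begin{thm}\label{thm:unitary}
Let $s\ge1$, and let $D$ be a prime divisor in $S\smallsetminus S^{\ord}$.

\textup{(i)} The connection $\tTh$ on $\cE_\rho$ has a pole of order exactly $N_{s-v(\rho)}$ along $D$.

\textup{(ii)} Let $\cH'$ be an admissible extension of $\cP_\mu$ to an open set which meets $D$. Then $\Theta:\cE_\rho\to\cE_\rho\otimes\cH'\otimes\cQ$ has a pole of order exactly $pN_{s-1}$ along $D$, unless $n=m+1$ and $v(\rho)>0$. In that case the order is $pN_{s-1}$ or $pN_{s-1}-1$.

\textup{(iii)} Let $h$ be a local function on $S_s$ whose reduction vanishes on $S\smallsetminus S^{\ord}$. Then $h^{pN_{s-1}}\Theta$ is holomorphic wherever $h$ and $\cH'$ are defined.
\end{thm}

\begin{proof}
Part (i) is Corollary \ref{cor:parallel}, and (iii) follows from (ii) by \S\ref{subsec:order}. To prove (ii), choose $\xi\in D\cap S^\alpha$ where $\cH'$ is defined, and regard $\pr$ as the projection onto $\cH'$ along $\cK$.

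Let $\cK_0$ be the direct summand over $R$ obtained by putting $x=x'=0$ in (\ref{eq:K}). Its reduction is $\ker(V)$, so it is a complement to $\cH'$. Hence the entries of the matrix of $\pr$ are power series in $x,x'\in p\cR$ with coefficients in $R$. If $s=1$ they are holomorphic, and so is $\Theta$, by (\ref{eq:unitary}) and (\ref{eq:cancel}).

Let $s\ge2$ and $N=pN_{s-1}$. Proposition \ref{prop:orders}(ii), with $i=\ell(s-2)+1$, gives
\[
\ord_s(x')\le\ord_s(x)=N,\qquad\text{and}\quad\ord_s(ux-x')=N-1\ \text{ if }n=m+1 .
\]
As this holds for every $s$, both $x$ and $x'$ lie in the closure of $\sum_{j\ge1}p^ju^{-pN_j}R$. In all three cases $N_{j+1}>2N_j$. So the monomials of degree at least $2$ in $x,x'$ lie in the closure of $\sum_{j\ge2}p^ju^{-p(N_j-1)}R$, and have order at most $N-p$. Therefore the entries of $\pr$ have order at most $N$. By (\ref{eq:unitary}) and (\ref{eq:cancel}), the same bound holds for $\Theta$.

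For the lower bound we read off from (\ref{eq:K}) that
\[
\begin{array}{ll}
\pr(e_m)=(x-u)\,\pr(e_{m+1}) & (n=m),\\[2pt]
\pr(e_{n+1})=x\,\pr(e_m),\quad\pr(e_{m+1})=-(ux-x')\,\pr(e_m) & (n=m+1),\\[2pt]
\pr(e_{m+1})=-x\,\pr(e_m) & (n\ge m+2).
\end{array}
\]
The basis vector on each right-hand side does not lie in $\cK_0$ at the closed point. So its image under $\pr$ has a coordinate whose constant term is a unit of $R$. In the corresponding coordinate of the left-hand side, the linear term is a unit times $x$, or a unit times $ux-x'$ in the second formula for $n=m+1$. The terms of higher degree have order at most $N-p$. We conclude that $\pr|_\cP$ has order $N$ if $n\ne m+1$. If $n=m+1$, it has order at least $N-1$, and $\pr(e_{n+1})$ has order $N$.

For a local function $\phi$ we have
\[
\Theta(\phi f)-\phi\,\Theta(f)=f\otimes(\pr\otimes1)(d\phi),
\]
and the $d\phi$ generate $\cP\otimes\cQ$. So the order of $\Theta$ is at least that of $\pr|_\cP$. This finishes the proof unless $n=m+1$ and $v(\rho)=0$. In that case, suppose that $\Theta$ has order less than $N$. Then so has $\pr|_\cP$, and so has the projection of the first two terms of (\ref{eq:unitary}). Taking the coefficient of $e_{n+1}^*$ in the last term, we see that $d\rho(E_{n+1,n+1})\otimes\pr(e_{n+1})$ has order less than $N$. This is impossible, because $d\rho(E_{n+1,n+1})$ has a unit eigenvalue.
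\end{proof}

\subsection{The sub-bundle $\cP_0$}

For $n>m$, the sub-bundle $\cP_0$ extends across the almost ordinary stratum modulo $p$ \cite[\S4.1]{dS-G}. Had it extended modulo $p^s$, it would have given a canonical admissible extension of $\cP_\mu$. Without such an extension, one may still ask whether $\Theta(f)$ is the projection of a holomorphic section.

\begin{cor}\label{cor:weak}
Let $n>m$, $s\ge2$ and $\xi\in S^\alpha(\FF)$.

\textup{(i)} $\cP_0$ does not extend to a sub-bundle of $\cP$ on a neighborhood of $\xi$ in $S_s$.

\textup{(ii)} Suppose that $n\ge m+2$. If $f$ is a section of $\cE_\rho$ which is holomorphic at $\xi$, then $\Theta(f)$ is the projection of a section of $\cE_\rho\otimes\cP\otimes\cQ$ which is holomorphic at $\xi$.

\textup{(iii)} If $n=m+1$ and $v(\rho)=0$, the conclusion of \textup{(ii)} fails for some $f$.
\end{cor}

\begin{proof}
By (\ref{eq:K}), $\cP_0$ is spanned by $e_{m+1}+y_\beta e_m$ and the $e_j$ with $m+2\le j\le n$.

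(i) An extension would reduce modulo $p$ to the span of $e_{m+1},\dots,e_n$. It would then be the graph of a map from this span to the span of $e_1,\dots,e_m$, defined over $R/p^sR$. This forces $\ord_2(y_\beta)=0$, whereas $\ord_2(y_\beta)=\nu_1\ge p-1$.

(ii) Here $z=y_\alpha e_n$ lies in $\cP_0$. By (\ref{eq:unitary}), over $R$ the section $\Theta(f)$ is the projection of $df+d\rho(\Gamma_0)f$. Membership in the image of a homomorphism of $\mathcal O_{S_s,\xi}$-modules can be checked after a faithfully flat base change.

(iii) Take an admissible extension $\cH'$ contained in $\cP$. This is possible because $V|_\cP$ is surjective at $\xi$, by (\ref{eq:K}). The entries of $\pr|_\cP$ are then power series in $y_\beta=ux-x'$, so they have order at most $pN_{s-1}-1$. But the proof of Theorem \ref{thm:unitary} shows that $\Theta(f)$ has order $pN_{s-1}$ for some $f$ which is holomorphic at $\xi$.
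\end{proof}

\end{document}
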